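\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\bd}{\mathbf d}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}

\allowdisplaybreaks[1]
\title{On the multiplicity of Romanoff type representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set $A$ of positive integers, let $r_A(n)$ count the representations
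$n=p+a$ with $p$ prime and $a\in A$. We prove, with no hypothesis on $A$, that
if the integers with $r_A(n)\ge1$ have lower density $\delta>0$, then those
with $r_A(n)\ge m$ have lower density at least $\frac13(\delta/2)^{\exp(Cm)}$,
where $C$ is absolute. We also characterize the sets $A$ for which this happens.
If such a set has $O(\log x)$ elements up to $x$, then each of the conditions
$r_A(n)=1$ and $m\le r_A(n)\le Cm$ holds with positive lower density. Finally,
if $r_1^{-1}+\cdots+r_t^{-1}=1$, then a positive proportion of the integers have
exactly two representations as a prime plus a number of the form
$2^{\lfloor k_1^{r_1}\rfloor}+\cdots+2^{\lfloor k_t^{r_t}\rfloor}$.
These results generalize and sharpen a recent theorem of Yan.
\end{abstract}

\section{Introduction}

We write $\PP$ for the primes and $\N$ for the positive integers. Given
$A\subseteq\N$, put
\[
 A(x)=|A\cap[1,x]|,\qquad r_A(n)=|\{a\in A:n-a\in\PP\}|.
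\]

Romanoff \cite{Romanoff} showed in 1934 that $\PP+A$ has positive lower
asymptotic density when $A$ consists of the powers of $2$. For the same set,
Erd\H{o}s \cite{Erdos} showed in 1950 that $r_A(n)\gg\log\log n$ infinitely
often. He also determined which sets $A$ with each element dividing the next
have Romanoff's property. Chen and Ding \cite{ChenDing} proved that $r_A$ is
unbounded for every infinite $A$. Many other sparse sets are now known to have
Romanoff's property; see, for example, \cite{ELP,ChenXu,DingZhai}.

For positive real numbers $r_1,\ldots,r_t$, put
\[
 \A=\left\{2^{\lfloor k_1^{r_1}\rfloor}+\cdots+2^{\lfloor k_t^{r_t}\rfloor}:
 k_1,\ldots,k_t\in\N\right\},\qquad \sigma=\frac1{r_1}+\cdots+\frac1{r_t}.
\]
The set $\PP+\A$ has positive lower density if and only if $\sigma\ge1$. This is
due to Chen and Xu \cite{ChenXu} for integer exponents and to Ding and Zhai
\cite[Theorem~1]{DingZhai} in general. For integer exponents, Chen \cite{ChenII}
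obtained positive lower density for $\{n:r_\A(n)\ge m\}$ when $\sigma>1$. He
conjectured it for $\sigma=1$ and $m=2$, and proved this case for distinct
exponents. Recently, Yan \cite[Theorem~1.1]{Yan} proved it for all integer
exponents with $\sigma=1$ and every fixed $m$. That proof depends on an estimate
of Ding and Li \cite{DingLi} for the prime factors of the differences of
elements of $\A$, and the dependence on $m$ is not quantified.

In this paper, we show that no information about the set is needed beyond the
case $m=1$. The bound is explicit and uniform in $m$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,x_0>0$ with the following property. Let $A$ be
any subset of $\N$, let $x\ge x_0$, and suppose that $(\PP+A)(x)\ge\delta x$,
where $\delta\ge(\log x)^{-1/4}$. Then, for every integer
$1\le m\le c\log\log x$,
\[
 |\{n\le3x:r_A(n)\ge m\}|\ge(\delta/2)^{e^{Cm}}x.
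\]
\end{theorem}

Thus every theorem asserting that $\PP+A$ has positive lower density holds with
any prescribed lower bound on the multiplicity. Yan's theorem and its extension
to real exponents are special cases. The proof also identifies the sets in
question by a condition on their residues modulo small primes. Put
\[
 L=\log x,\qquad T=\frac L{\log L},\qquad V=\prod_{p\le L^{1/3}}p,
\]
\[
 A(x;q,b)=|\{a\in A\cap[1,x]:\gcd(b-a,q)=1\}|,\qquad
 \Theta_A(x)=\frac1V\sum_{b=1}^V\min\left\{1,\frac{A(x;V,b)}T\right\}.
\]

\begin{corollary}\label{cor:criterion}
For any $A\subseteq\N$ and $m\in\N$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\PP+A$ has positive lower asymptotic density;
\item[(ii)] $\{n:r_A(n)\ge m\}$ has positive lower asymptotic density;
\item[(iii)] $\liminf_{x\to\infty}\Theta_A(x)>0$.
\end{enumerate}
\end{corollary}

For sets of logarithmic size, such as $\A$ with $\sigma=1$, we can bound the
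number of representations from both sides.

\begin{theorem}\label{thm:window}
There are absolute constants $c,C>0$ with the following property. Suppose that
$A(x)\ll\log x$ and that $\PP+A$ has positive lower asymptotic density. Then
there is $C_A>0$ such that, for all large $x$ and all integers
$1\le m\le c\log\log x$,
\[
 |\{n\le3x:m\le r_A(n)\le Cm\}|\ge x\exp(-C_Ae^{Cm}).
\]
Moreover, $\{n:r_A(n)=1\}$ has positive lower asymptotic density.
\end{theorem}

Our last result replaces ``at least two'' in Chen's conjecture by ``exactly two''.

\begin{theorem}\label{thm:two}
If $r_1,\ldots,r_t$ are positive real numbers with $\sigma=1$, then the odd
integers $n$ with $r_\A(n)=2$ have positive lower asymptotic density. In
particular, this holds for the odd integers with exactly two representations
$p+2^k$.
\end{theorem}

One expects the same for $r_\A(n)=m$ with $m\ge3$, but we have not been able to
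prove it. Nor do we claim that the doubly exponential dependence on $m$ is sharp.

We work in one residue class modulo (essentially) $V$ at a time, which removes
the need for any hypothesis on differences. Primes are produced by the
Maynard--Tao sieve \cite{MaynardSmall}, averaged over tuples as in
\cite{Maynard,Yan}, and we use an upper bound for pairs of primes as in
\cite{BFM}. Our weights also contain signed factors that suppress primes at all
the remaining shifts. The idea of suppressing primes by cancellation in a sieve
weight comes from work on large gaps; see \cite{OpenAI} and Radomskii
\cite{Radomskii1,Radomskii2}. The sieve estimates that we need are proved below.
For Theorem~\ref{thm:two}, we sieve the numbers $n+a_i$ in place of $n-a_i$. Any
two primes $n+a_i$, $n+a_j$ give two representations of $n+a_i+a_j$, and the
other primes of the tuple give none.

\section{Preliminary lemmas}

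The letter $p$ is reserved for primes, and $x$ is sufficiently large. Except in
Lemma~\ref{lem:pair}, all constants in this section are absolute. Note that
$V\le\exp(2L^{1/3})$ and $V/\varphi(V)\asymp\log L$.

The first lemma is the Bombieri--Vinogradov theorem with the exceptional modulus
removed; see \cite[Chapters 20 and 28]{Davenport},
\cite[proof of Theorem~3.2]{Maynard} and \cite[Section~7]{FGKMT}.

\begin{lemma}\label{lem:BV}
Let $\Delta(q)=\max_{y\le4x}\max_{\gcd(a,q)=1}|\pi(y;q,a)-\pi(y)/\varphi(q)|$.
There are a constant $c_*>0$ and a number $B=B(x)$, equal to $1$ or to a prime,
such that
\[
 \sum_{q\le x^{1/3},\ \gcd(q,B)=1}\Delta(q)\ll x\exp(-c_*\sqrt L).
\]
\end{lemma}

The second is used only for Theorem~\ref{thm:two}.

\begin{lemma}[{\cite[equation (3.17)]{DingLi}}]\label{lem:pair}
If $r_1,\ldots,r_t$ are positive real numbers with $\sigma=1$, then
\[
 \sum_{\substack{a<a'\le x\\a,a'\in\A}}\
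 \prod_{\substack{p\mid a'-a\\2<p\le\log x}}\left(1+\frac8p\right)\ll_\A(\log x)^2.
\]
\end{lemma}

\begin{lemma}\label{lem:upper}
For every $A\subseteq\N$, we have $(\PP+A)(x)\ll x\,\Theta_A(x)^{1/2}$.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_A(x)$. We may assume that $A(x)\ge1$, so that
$1/L\ll\Theta\le1$. By the Brun--Titchmarsh inequality, the number of integers
$p+a\le x$ with $a\in A$, $p\nmid V$ and $p+a\equiv b\pmod V$ is
\[
 \ll\min\left\{\frac xV,\frac{A(x;V,b)\,x}{\varphi(V)L}\right\}
 \ll\frac xV\min\left\{1,\frac{A(x;V,b)}T\right\}.
\]
The sum over $b$ is $O(x\Theta)$.

It remains to treat the primes $p\mid V$. Let $\mathcal C\subseteq\Z/V\Z$ be the
set of classes containing at least $T$ elements of $A\cap[1,x]$. The other
classes give at most $VTL\ll x\Theta$ sums. So it suffices to show that
$\bigcup_{p\mid V}(\mathcal C+p)$ has density $O(\Theta^{1/2})$ in $\Z/V\Z$. Let
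$\mathcal E=\mathcal C+(\Z/V\Z)^*$. Since $A(x;V,b)\ge T$ for $b\in\mathcal E$,
both $\mathcal E$ and $\mathcal C$ have density at most $\Theta$.

For $p\mid V$, let $V_p$ be the product of the primes below $p$. A
\emph{$p$-cell} is a subset of $\Z/V\Z$ defined by one congruence modulo $V_p$.
Any two cells are nested or disjoint. Hence the union $\mathcal E^*$ of all cells
in which $\mathcal E$ has relative density above $1/2$ has density at most
$2\Theta$.

Suppose that $z\in\mathcal C$ and $z+p\notin\mathcal E^*$. Identify the $p$-cells
of $z$ and of $z+p$ with $\Z/q\Z$ by reduction modulo $q=V/V_p$. Let
$\mathcal C'$ be the part of the first cell inside $\mathcal C$, and $\mathcal F$
the part of the second cell outside $\mathcal E$. Denote their densities in
$\Z/q\Z$ by $\alpha$ and $\beta$, so that $\beta\ge1/2$. As $p$ is a unit modulo
$V_p$, no element of $\mathcal F-\mathcal C'$ is a unit modulo $q$. The
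nontrivial Fourier coefficients of the uniform probability measure on
$(\Z/q\Z)^*$ are normalized Ramanujan sums, of modulus at most $1/(p-1)$. So
Parseval's identity gives $\alpha\beta\le\sqrt{\alpha\beta}/(p-1)$, whence
$\alpha\le2/(p-1)^2$. For each $p$, the set of such $z$ therefore has density at
most $\min\{\Theta,2/(p-1)^2\}$. The density in question is thus at most
\[
 2\Theta+\sum_p\min\left\{\Theta,\frac2{(p-1)^2}\right\}\ll\Theta^{1/2}.\qedhere
\]
\end{proof}

We now set up the sieve. Let $W=V/\gcd(V,B)$, so that $W/\varphi(W)\asymp\log L$.
Fix an integer $b$, and let $\langle F\rangle$ be the average of $F(n)$ over
\[
 \mathcal N_b=\{2x<n\le3x:n\equiv b\pmod W\}.
\]
Put $\theta=1/100$ and $u(d)=(\log d)/L$.

Let $\B\subseteq[-5x,5x]$ be a set of at most $L$ integers. Let $\Q$ be the set
of primes in $(L^5,x]$ that differ from $B$ and divide no nonzero difference of
elements of $\B$. At most $L^3$ primes of that interval are omitted. Let $\R$ be
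the set of squarefree products of primes in $\Q$, including $1$.

For $e^{\sqrt L}\le y\le x/2$, the fundamental lemma of the sieve
\cite[Theorem~2.5]{HR} shows that $\asymp y/\log L$ integers in $(y,2y]$ have no
prime factor up to $L^5$. Only $O(y/L^2)$ of them lie outside $\R$. Also
$\varphi(d)\asymp d$ for $d\in\R\cap[1,x]$. Hence
\begin{equation}\label{eq:dyadic}
 \sum_{d\in\R,\ v<u(d)\le2v}\frac1{\varphi(d)}\asymp vT
 \qquad(L^{-1/2}\le v\le\theta).
\end{equation}
Moreover, for $s\in\R\cap[1,x]$,
\begin{equation}\label{eq:coprime}
 \sum_{\substack{d\in\R,\ d\le x\\\gcd(d,s)>1}}\frac1{\varphi(d)}
 \le\sum_{p\mid s}\frac1{p-1}\sum_{d\le x}\frac1{\varphi(d)}\ll L^{-3}.
\end{equation}

By a \emph{vector} we mean a tuple $\bd=(d_a)_{a\in\B}$ of positive integers
whose product $|\bd|$ lies in $\R$. Define
\[
 \chi_p(v)=\frac{1-p\one_{p\mid v}}{p-1},\qquad
 \chi_\bd(n)=\prod_{a\in\B}\prod_{p\mid d_a}\chi_p(n-a).
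\]
Let $\E$ denote expectation when the residues of $n$ modulo the primes in
$(L^5,x]$ are independent and uniform. Let $\E_h$ denote the same expectation
conditioned on none of these primes dividing $n-h$.

Suppose that $j\le4$, and that $F_1,\ldots,F_j$ are linear combinations of the
$\chi_\bd$ with $|\bd|\le x^{5\theta}$ and coefficients $O(1)$, possibly for
different sets $\B$. Then
\begin{equation}\label{eq:transfer}
 \langle F_1\cdots F_j\rangle=\E(F_1\cdots F_j)+O(x^{-1/2}).
\end{equation}
Indeed, at most $L^{\omega(d)}\le d^{1/5}$ vectors have product $d$, so each
$F_i$ has at most $x^{6\theta}$ terms. A product of $j$ terms is bounded and has
a period at most $x^{20\theta}$ coprime to $W$. The total error is therefore
$O(Wx^{44\theta-1})$.

\begin{lemma}\label{lem:orth}
If $c(\bd)$ is real and supported on $|\bd|\le x$, then
\[
 \frac12\sum_\bd\frac{c(\bd)^2}{\varphi(|\bd|)}
 \le\E\Bigl(\sum_\bd c(\bd)\chi_\bd\Bigr)^2
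 \le2\sum_\bd\frac{c(\bd)^2}{\varphi(|\bd|)}.
\]
The same holds for $\E_h$ if $h\in\B$ and $c(\bd)=0$ whenever $d_h>1$.
\end{lemma}

\begin{proof}
Fix $p\in\Q$ and put $w_a=\sqrt{p-1}\,\chi_p(n-a)$ for $a\in\B$, omitting $a=h$
in the second case. The elements of $\B$ are distinct modulo $p$. Direct
calculation shows that, in both cases, the means of $w_a$, $w_a^2$ and $w_aw_{a'}$
$(a\ne a')$ are $O(p^{-3/2})$, $1+O(1/p)$ and $O(1/p)$ respectively. Since
$2p^{-3/2}|vv_a|\le v^2/p^2+v_a^2/p$, the mean of $(v+\sum_av_aw_a)^2$ is
\[
 \bigl(1+O(L/p^2)\bigr)v^2+\bigl(1+O(L/p)\bigr)\sum_av_a^2.
\]
Thus the Gram matrix of $1$ and the $w_a$ lies between two positive diagonal
matrices with entries of this shape, in the positive semidefinite order. This
order is preserved on taking tensor products over $p\in\Q$. The entries of the
resulting diagonal matrices that correspond to $\varphi(|\bd|)^{1/2}\chi_\bd$ are
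\[
 1+O\Bigl(\sum_{p>L^5}\frac L{p^2}+\sum_{p\mid|\bd|}\frac Lp\Bigr)=1+O(L^{-3})
\]
when $|\bd|\le x$. The lemma follows.
\end{proof}

Next we choose the weights. Fix a smooth function $\psi:\mathbb R\to[0,1]$ that
equals $1$ on $[-2\theta,2\theta]$, is supported in $[-3\theta,3\theta]$, and
satisfies $\|\psi^{(j)}\|_\infty\le(2j)^{O(j)}$ for $j\ge1$. The usual
construction from $e^{-1/u}$ has this property. Let $K_0$ be a large constant.
For $K_0\le K\le L^{1/10}$, choose a smooth $g_K$ supported in $[1/K,\theta]$,
with $0\le g_K(u)\le1/u$ there, $g_K(u)=1/u$ on $[2/K,\theta/2]$, and
$g_K^{(j)}\ll_jK^{j+1}$. With sums over $d\in\R$, put
\[
 J_K=\sum_d\frac{g_K(u(d))}{\varphi(d)},\qquad
 f_K(d)=\frac{g_K(u(d))}{J_K},\qquad
 I_K=\sum_d\frac{f_K(d)^2}{\varphi(d)}.
\]
Dyadic summation with \eqref{eq:dyadic} gives
\begin{equation}\label{eq:IJ}
 J_K\asymp T\log K,\qquad I_K\asymp\frac K{T(\log K)^2},
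\end{equation}
and, since $ug_K(u)\le1$,
\begin{equation}\label{eq:f}
 \sum_d\frac{f_K(d)}{\varphi(d)}=1,\qquad
 \sum_d\frac{f_K(d)u(d)}{\varphi(d)}\ll\frac1{\log K},\qquad
 \sum_d\frac{f_K(d)^2u(d)}{\varphi(d)}\le\frac1{J_K}.
\end{equation}
In particular, $J_K\ge T$, $I_K\ge1/T$ and $f_K(d)^2\le I_K\le1$.

Let $c_0\le1/2$ be a small positive constant, to be fixed in the proof of
Lemma~\ref{lem:moments}. Suppose that $k\in\N$ and $K,M,\Lambda$ satisfy
\begin{equation}\label{eq:parameters}
 K_0\le K\le M\le L^{1/10},\qquad k\le\frac{c_0K}{\log K},\qquad
 1\le\Lambda\le c_0\log M.
\end{equation}
A pair $(H,\B)$ of sets of integers is called a \emph{system} if
\[
 \B\subseteq[-5x,5x],\qquad|\B|\le\Lambda T,\qquad
 H\subseteq\B\cap[-x,x],\qquad|H|=k,
\]
and $\gcd(b-h,W)=1$ for all $h\in H$. Then $|\B|\le L$. For a system, put
\[
 f_a(d)=\begin{cases}f_K(d),&a\in H,\\ \one_{d=1}-f_M(d),&a\in\B\setminus H,\end{cases}
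 \qquad I_a=\sum_{d\in\R}\frac{f_a(d)^2}{\varphi(d)},\qquad I=\prod_{a\in\B}I_a.
\]
Thus $I_a$ is $I_K$ or $1+I_M$, and $f_a(d)^2\le\min\{1,I_a\}$. Also
\begin{equation}\label{eq:Ilower}
 I\ge T^{-k}\ge\exp(-L^{1/4}).
\end{equation}
Finally, define
\[
 Z(n)=\sum_\bd\psi(u(|\bd|))\prod_{a\in\B}f_a(d_a)\,\chi_\bd(n),
\]
\[
 X(n)=|\{h\in H:n-h\in\PP\}|,\qquad
 Y(n)=|\{a\in\B\setminus H:n-a\in\PP,\ n-a>\sqrt x\}|.
\]

\begin{lemma}\label{lem:moments}
Assume \eqref{eq:parameters}, and put $\mu=k(\log K)^2/K$. There are absolute
constants $0<c_1\le1\le C_1$ such that every system satisfies
\[
 \langle Z^2\rangle\le3I,\quad
 \langle X(X-1)Z^2\rangle\le C_1\mu^2I,\quad
 \langle YZ^2\rangle\le\frac{C_1I}{\log M},\quad
 \langle XZ^2\rangle\ge c_1\mu I.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Ilower}, the error in \eqref{eq:transfer} is negligible throughout.
The first inequality follows from \eqref{eq:transfer} and Lemma~\ref{lem:orth}.

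Let $E\subseteq\B$ have one or two elements. In the next formulas, $\bd$ runs over
the vectors with $|\bd|\le x^{3\theta}$ and $d_h=1$ for $h\in E$. Given $\bd$,
the vector $\bs$ is subject to $s_a=1$ for $a\notin E$, $s_h\le x^\theta$ for
$h\in E$, and $\gcd(|\bs|,|\bd|)=1$. Put
\[
 \beta_E(\bd)=\sum_\bs\psi(u(|\bd||\bs|))\prod_{h\in E}\frac{f_h(s_h)}{\varphi(s_h)},
 \qquad G(\bd)=\sum_\bs\frac1{\varphi(|\bs|)},
\]
\[
 Z_E=\sum_\bd\beta_E(\bd)\prod_{a\notin E}f_a(d_a)\,\chi_\bd,\qquad
 Z_E^*=\sum_\bd\sum_\bs\frac{\beta_E(\bd)}{G(\bd)}\prod_{a\notin E}f_a(d_a)\,\chi_\bd\chi_\bs.
\]
If $n-h$ is a prime exceeding $\sqrt x$ for each $h\in E$, then
$\chi_\bs(n)=1/\varphi(|\bs|)$, and so $Z(n)=Z_E(n)=Z_E^*(n)$. By
\eqref{eq:dyadic} and \eqref{eq:coprime}, $G(\bd)\gg T^{|E|}$. Since
$\chi_\bd\chi_\bs=\chi_{\bd\bs}$, and the coordinatewise products $\bd\bs$ are
distinct vectors, Lemma~\ref{lem:orth} and \eqref{eq:transfer} give
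\begin{equation}\label{eq:majorant}
 \langle(Z_E^*)^2\rangle\ll T^{-|E|}\max_\bd\beta_E(\bd)^2\prod_{a\notin E}I_a+x^{-1/2}.
\end{equation}

If $E\subseteq H$, then $0\le\beta_E\le1$ by \eqref{eq:f}. For $|E|=2$, the bound
\eqref{eq:majorant} is then $\ll I/(TI_K)^2\ll(\mu/k)^2I$. Summing over $E$
proves the second inequality. If $E=\{h\}$ with $h\notin H$, then
\eqref{eq:coprime} and \eqref{eq:f} give
\[
 \beta_E(\bd)=\sum_{s\in\R}\frac{f_M(s)}{\varphi(s)}
 \Bigl(\psi\bigl(u(|\bd|)\bigr)-\psi\bigl(u(|\bd|)+u(s)\bigr)\Bigr)+O(L^{-3})
 \ll\frac1{\log M}.
\]
Summing \eqref{eq:majorant} over $h$, we obtain
$\langle YZ^2\rangle\ll\Lambda I/(\log M)^2$, which proves the third inequality.

For the last inequality, let $E=\{h\}$ with $h\in H$. Choose $d_a\in\R$
independently for $a\ne h$, giving the value $d$ probability
$f_a(d)^2/(I_a\varphi(d))$. By \eqref{eq:IJ} and \eqref{eq:f}, the mean of
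$\sum_au(d_a)$ is at most
\[
 \frac k{J_KI_K}+\frac{\Lambda T}{J_M}\ll\frac{k\log K}K+\frac\Lambda{\log M}\le2c_0.
\]
We fix $c_0$ so that this mean is at most $\theta/4$. By \eqref{eq:coprime}, the
probability that two of the $d_a$ have a common factor is $O(1/L)$. So, with
probability at least $1/2$, the $d_a$ and $d_h=1$ form a vector with
$|\bd|\le x^\theta$. For such vectors $\beta_E(\bd)=1+O(L^{-3})$. Hence, by
Lemma~\ref{lem:orth},
\begin{equation}\label{eq:Eh}
 \E_hZ_E^2\gg I/I_K.
\end{equation}

To pass to primes, split $Z_E$ according to the set $S=\{a:d_a>1\}$. Every
$d_a>1$ that contributes is at least $x^{1/M}$. So $|S|\le M$, and there are
$L^{O(M)}$ parts. On expanding the $\chi_p$, each part becomes a linear
combination of the indicators of the conditions ``$s_a\mid n-a$ for all
$a\in S$'', where $s=\prod s_a\in\R$ and $s\le x^{3\theta}$. Each coefficient has
modulus at most
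\[
 \frac s{\varphi(s)}\Bigl(\sum_{d\le x}\frac1{\varphi(d)}\Bigr)^{|S|}\le L^{O(M)}.
\]
The product of two parts is therefore a combination, with coefficients of size at
most $L^{O(M)}$, of indicators of residue classes to moduli $q\in\R$ with
$q\le x^{6\theta}$. Each $q$ occurs at most $(M+1)^{2\omega(q)}$ times. On each
class, $n-h$ is coprime to $q$ by the definition of $\Q$, so the class has
probability $1/\varphi(q)$ under $\E_h$. Put
$\pi_h=\pi(3x-h)-\pi(2x-h)\asymp x/L$. Since $\gcd(b-h,W)=1$,
\[
 \Biggl|\sum_{\substack{n\in\mathcal N_b\\n-h\in\PP}}Z_E(n)^2
 -\frac{\pi_h}{\varphi(W)}\E_hZ_E^2\Biggr|
 \le L^{O(M)}\sum_{\substack{q\in\R\\q\le x^{6\theta}}}(M+1)^{2\omega(q)}\Delta(qW).
\]
We have $\gcd(qW,B)=1$ and, trivially, $\Delta(qW)\ll x/\varphi(q)$. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem:BV}, the right side is at most
\[
 L^{O(M^4)}x\exp(-c_*\sqrt L/2)\ll x\exp(-c_*\sqrt L/3).
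\]
Divide by $|\mathcal N_b|\sim x/W$, and recall that $W\le\exp(2L^{1/3})$. By
\eqref{eq:Ilower} and \eqref{eq:Eh},
\[
 \langle\one_{n-h\in\PP}Z^2\rangle\gg\frac I{TI_K}\gg\frac{\mu I}k.
\]
Summing over $h\in H$ finishes the proof.
\end{proof}

The next lemma uses the Fourier expansion of smooth sieve weights, as in
\cite{Polymath}.

\begin{lemma}\label{lem:fourth}
Let $Z$ and $Z'$ belong to systems $(H,\B)$ and $(H',\B')$ with the same $b$ and
the same parameters \eqref{eq:parameters}. Then
\[
 \langle Z^2Z'^2\rangle\le M^{O(M)}T^{-|H\cup H'|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:transfer}, it suffices to bound $\E Z^2Z'^2$. Split $Z$ and $Z'$ into
parts according to the set $\{a:d_a>1\}$. Let $F_1,F_2$ be parts of $Z$ and
$F_3,F_4$ parts of $Z'$, with corresponding sets $S_1,\ldots,S_4$. For nonzero
parts, $|S_l|\le M$ and $S=\bigcup S_l$ contains $H\cup H'$. Let $\Q_l$ be the
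set of primes used in $F_l$.

Write $g(u)=\int\widehat g(\xi)e^{i\xi u}\,d\xi$ for $g=\psi,g_K,g_M$. Since
$g_K(0)=g_M(0)=0$ and $J_K,J_M\ge T$, we have
\begin{equation}\label{eq:fourier}
 |F_l(n)|\le T^{-|S_l|}\int|\widehat\psi(\zeta_l)|
 \prod_{a\in S_l}|\widehat g_{l,a}(\xi_{l,a})|
 \prod_{p\in\Q_l}|\Phi_{l,p}(n)|\,d\zeta_l\prod_{a\in S_l}d\xi_{l,a},
\end{equation}
where each $g_{l,a}$ is $g_K$ or $g_M$, and
\[
 \Phi_{l,p}(n)=1+\sum_{a\in S_l}\chi_p(n-a)p^{i(\xi_{l,a}+\zeta_l)/L}.
\]
Set $\Phi_{l,p}=1$ for $p\notin\Q_l$. We always have $|\Phi_{l,p}|\le3$. If $p$
divides no $n-a$ with $a\in S$, then $|\Phi_{l,p}|\le1+|S_l|/(p-1)$. In
particular, $\E\prod_l|\Phi_{l,p}|\le1+O(M/p)$ for every $p\in(L^5,x]$.

All but $O(L^3)$ of these primes lie in every $\Q_l$ and divide no nonzero
difference of elements of $S$. The exceptions contribute a factor $O(1)$ in
total. Let $p$ be one of the others. For each $a\in S$, choose $l$ with
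$a\in S_l$ and put $\tau_a=\xi_{l,a}+\zeta_l$. If $p\mid n-a$, then
$|\Phi_{l,p}|\le|1-p^{i\tau_a/L}|+O(M/p)$. Thus, with $N=\sum_l|S_l|$,
\[
 \E\prod_{l=1}^4|\Phi_{l,p}|\le1+\frac{N-|S|}p
 +\frac{27}p\sum_{a\in S}\min\left\{2,\frac{|\tau_a|\log p}L\right\}
 +O\left(\frac{M^2}{p^2}\right).
\]
Mertens' estimates give
\[
 \sum_{L^5<p\le x}\frac1p\le\log T,\qquad
 \sum_{p\le x}\frac1p\min\left\{2,\frac{|\tau|\log p}L\right\}\le2\log(1+|\tau|)+O(1).
\]
By independence, it follows that
\[
 \E\prod_p\prod_{l=1}^4|\Phi_{l,p}|\le e^{O(M)}T^{N-|S|}
 \prod_{l=1}^4\Bigl((1+|\zeta_l|)^{54M}\prod_{a\in S_l}(1+|\xi_{l,a}|)^{54}\Bigr).
\]
Integration by parts and the bounds on the derivatives give
\[
 \int|\widehat g_{l,a}(\xi)|(1+|\xi|)^{54}\,d\xi\le M^{O(1)},\qquad
 \int|\widehat\psi(\zeta)|(1+|\zeta|)^{54M}\,d\zeta\le M^{O(M)}.
\]
So \eqref{eq:fourier} yields $\E|F_1F_2F_3F_4|\le M^{O(M)}T^{-|S|}$. Each $S$
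arises from at most $16^{4M}$ quadruples of parts, and
\[
 \sum_{H\cup H'\subseteq S\subseteq\B\cup\B'}T^{-|S|}
 \le T^{-|H\cup H'|}(1+1/T)^{2\Lambda T}\le MT^{-|H\cup H'|}.
\]
This proves the lemma.
\end{proof}

All three theorems will be deduced from the following lemma.

\begin{lemma}\label{lem:cluster}
There are absolute constants $c_2,C_2>0$ and $D\in\N$ with the following
property. Let $m\in\N$ and $\mathcal J=[m,Dm]$, or let $m=1$ and
$\mathcal J=\{1\}$. There is an integer $k\in[m,e^{C_2m}]$, depending only on
$\mathcal J$, such that the following holds for every $b$ and every
$\Lambda\ge1$ with $m+\Lambda\le c_2\log L$.

Let $\D$ be a set of integers with $k\le|\D|\le T$, and let $\mathcal H$ consist
of at least half of its $k$-element subsets. Suppose that a system $(H,\B_H)$,
with counting functions $X_H,Y_H$, is given for each $H\in\mathcal H$. Then at
least
\[
 \frac xW\left(\frac{|\D|}T\right)^k\exp\bigl(-e^{C_2(m+\Lambda)}\bigr)
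\]
integers $n\in\mathcal N_b$ satisfy $X_H(n)\in\mathcal J$ and $Y_H(n)=0$ for some
$H\in\mathcal H$.
\end{lemma}

\begin{proof}
Put $D=\lceil36C_1/c_1^2\rceil$. For a large constant $\gamma$, take
\[
 K=e^{\gamma m},\qquad M=e^{\gamma(m+\Lambda)},\qquad c_2=\frac1{10\gamma}.
\]
As $(\log K)^2/K$ is small, we can choose $k$ so that $\mu=k(\log K)^2/K$ lies in
$[5m/c_1,6m/c_1]$ if $\mathcal J=[m,Dm]$, and in $[c_1/(4C_1),c_1/(2C_1)]$ if
$\mathcal J=\{1\}$. Then $k\ge m$ and $k(\log K)/K\le6/(c_1\gamma)$. So
\eqref{eq:parameters} holds when $\gamma$ is large.

Consider one system. If $\mathcal J=[m,Dm]$, then
\[
 (Dm)^2\one_{X\in\mathcal J}\ge(X-m+1)(Dm+1-X)\ge DmX-X(X-1)-Dm^2,
\]
and Lemma~\ref{lem:moments} gives
\[
 (Dm)^2\langle\one_{X\in\mathcal J}Z^2\rangle\ge(5D-36C_1/c_1^2-3D)m^2I\ge Dm^2I.
\]
If $\mathcal J=\{1\}$, then $\one_{X=1}\ge X-X(X-1)$, and so
$\langle\one_{X=1}Z^2\rangle\ge c_1\mu I/2$. In both cases
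$\langle\one_{X\in\mathcal J}Z^2\rangle\ge I/D$. For large $\gamma$, we also have
$\langle YZ^2\rangle\le I/(2D)$. Hence, by \eqref{eq:Ilower},
\begin{equation}\label{eq:good}
 \langle\one_{X\in\mathcal J,\,Y=0}\,Z^2\rangle\ge\frac{T^{-k}}{2D}.
\end{equation}

Let $\mathcal G$ be the set to be counted, and let $Z_H$ be the function $Z$ of
the system $(H,\B_H)$. Put $\Omega=\sum_{H\in\mathcal H}Z_H^2$ and
$\lambda=|\D|/T\le1$. By \eqref{eq:good},
\[
 \langle\one_{\mathcal G}\Omega\rangle\ge\binom{|\D|}k\frac{T^{-k}}{4D}
 \ge\frac{(\lambda/k)^k}{4D}.
\]
At most $(3|\D|)^j$ pairs $(H,H')$ have $|H\cup H'|=j$. So
Lemma~\ref{lem:fourth} gives
\[
 \langle\Omega^2\rangle\le M^{O(M)}\sum_{j=k}^{2k}(3\lambda)^j\le M^{O(M)}\lambda^k.
\]
By the Cauchy--Schwarz inequality,
$\langle\one_{\mathcal G}\rangle\ge\lambda^kM^{-O(M)}$. The lemma follows on
taking $C_2$ large.
\end{proof}

\section{Proofs of the main results}

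By the definition of $\Theta=\Theta_A(x)$, a proportion at least $\Theta/2$ of the
classes $b$ modulo $V$ have $A(x;V,b)\ge\Theta T/2$. Since $W\mid V$, we have
$A(x;W,b)\ge A(x;V,b)$. Therefore
\begin{equation}\label{eq:classes}
 |\{b\bmod W:A(x;W,b)\ge\Theta T/2\}|\ge\Theta W/2.
\end{equation}
We take $c=\min\{c_2/2,1/(4C_2)\}$. Then $m\le c\log L$ implies
$k\le e^{C_2m}\le L^{1/4}$ in Lemma~\ref{lem:cluster}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:criterion}]
Suppose that $\Theta\ge L^{-2/3}$ and $m\le c\log L$. For each class $b$ in
\eqref{eq:classes}, choose a set $\D$ of $\lceil\Theta T/2\rceil$ elements
$a\in A\cap[1,x]$ with $\gcd(b-a,W)=1$. Then $L^{1/4}\le|\D|\le T$. Apply
Lemma~\ref{lem:cluster} with $\mathcal J=[m,Dm]$, $\Lambda=1$ and $\B_H=H$, letting
$H$ run over all $k$-element subsets of $\D$. Every integer that it counts has
$r_A(n)\ge m$. Summing over $b$, we obtain
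\begin{equation}\label{eq:lower}
 |\{n\le3x:r_A(n)\ge m\}|\ge(\Theta/2)^{k+1}\exp\bigl(-e^{C_2(m+1)}\bigr)x
 \ge(\Theta/2)^{e^{C_3m}}x,
\end{equation}
with $C_3$ absolute.

Under the hypothesis of Theorem~\ref{thm:main}, Lemma~\ref{lem:upper} gives
$\Theta\gg\delta^2$. Hence $\Theta\ge L^{-2/3}$ and
$\Theta/2\ge(\delta/2)^{O(1)}$, and the theorem follows from \eqref{eq:lower}.
In Corollary~\ref{cor:criterion}, (i) implies (iii) by Lemma~\ref{lem:upper},
(iii) implies (ii) by \eqref{eq:lower}, and (ii) trivially implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Corollary~\ref{cor:criterion} and \eqref{eq:classes}, there is
$\eta=\eta(A)\in(0,1/2]$ such that, for all large $x$, at least $\eta W$ classes
$b$ have $A(x;W,b)\ge\eta T$. The mean of $A(3x;W,b)$ over all classes is
$A(3x)\varphi(W)/W\ll_AT$. So, for some $\Lambda=\Lambda(A)\ge1$, at least
$\eta W/2$ of these classes also have $A(3x;W,b)\le\Lambda T$.

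For each such $b$, let
\[
 \B=\{a\in A\cap[1,3x]:\gcd(b-a,W)=1\},
\]
and choose $\D\subseteq\B\cap[1,x]$ with $|\D|=\lceil\eta T\rceil$. Apply
Lemma~\ref{lem:cluster}, for either choice of $\mathcal J$, with $\B_H=\B$ for all
$k$-element subsets $H$ of $\D$. For $n\in\mathcal N_b$, the number of
representations $n=p+a$ with $a\in A$ and $p>\sqrt x$ is exactly
$X_H(n)+Y_H(n)$. So this number lies in $\mathcal J$ for at least
\[
 \frac{\eta^{k+1}}2\exp\bigl(-e^{C_2(m+\Lambda)}\bigr)x
 \ge x\exp\bigl(-O_A(e^{C_2m})\bigr)
\]
integers $n\le3x$. Only $O_A(L\sqrt x)$ integers $n\le3x$ have a representation
with $p\le\sqrt x$. They are negligible, because $e^{C_2m}\le L^{1/4}$. This
proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Constants may now depend on $r_1,\ldots,r_t$. Since $\sigma=1$, we have
$\A(5x)\ll L$. Let $k\ge2$ be given by Lemma~\ref{lem:cluster} for
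$\mathcal J=[2,2D]$, and put
\[
 \A_b=\{a\in\A\cap[1,5x]:\gcd(b-a,W)=1\}.
\]

We first show that
\begin{equation}\label{eq:third}
 \sum_{b\bmod W}|\A_b|^3\ll WT^3.
\end{equation}
Triples with a repeated element contribute $O(WL^2)$. If $a_1,a_2,a_3$ are
distinct and occupy $\nu_p$ classes modulo $p$, then the proportion of $b$ for
which they all lie in $\A_b$ is
\[
 \prod_{p\mid W}\Bigl(1-\frac{\nu_p}p\Bigr)
 \le\frac{\varphi(W)^3}{W^3}\prod_{i<j}\prod_{\substack{p\mid W\\p\mid a_i-a_j}}
 \Bigl(1-\frac1p\Bigr)^{-1}
 \ll\frac1{(\log L)^3}\sum_{i<j}\prod_{\substack{p\mid a_i-a_j\\2<p\le L}}
 \Bigl(1+\frac8p\Bigr).
\]
Here we used the inequality of the arithmetic and geometric means, as in
\cite{Erdos}, and $(1-1/p)^{-3}\le1+8/p$ for $p\ge3$. Now \eqref{eq:third}
follows from Lemma~\ref{lem:pair}.

By \cite[Theorem~1]{DingZhai}, $\PP+\A$ has positive lower density. So, as in the
previous proof, there is $\eta\in(0,1/2]$ such that, for at least $\eta W$ classes
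$b$, we can choose
\[
 \D_b\subseteq\A_{-b}\cap[1,x],\qquad|\D_b|=\lceil\eta T\rceil.
\]
Let $\Lambda_0$ be a large constant. Call a pair $\{a,a'\}\subseteq\D_b$
\emph{heavy} if $|\A_{b'}|>\Lambda_0T$, where $b'=b+a+a'$. Since $b+a$ and $b+a'$
are coprime to $W$, both $a$ and $a'$ lie in $\A_{b'}$. Also $b'$, $a$ and $a'$
determine $b$. By \eqref{eq:third}, the number of heavy pairs, summed over $b$,
is at most
\[
 \sum_{\substack{b'\bmod W\\|\A_{b'}|>\Lambda_0T}}|\A_{b'}|^2\ll\frac{WT^2}{\Lambda_0}.
\]
We can therefore fix $\Lambda_0$ so that, for at least $\eta W/2$ of our classes
$b$, the proportion of heavy pairs in $\D_b$ is at most $1/(4k^2)$. Fix such a
class.

An integer $N$ can be written as an ordered sum of $j$ powers of $2$ in only
$O_j(1)$ ways. This follows by induction, since the largest summand lies in
$[N/j,N]$. Taking $j=2t$, we see that for given $a,a'\in\A$ there are $O(1)$
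elements $a''\in\A$ with $a+a'-a''\in\A$. So $\D_b$ contains only $O(T^2)$ such
triples. Consequently, at least half of the $k$-element subsets
$\{a_1,\ldots,a_k\}$ of $\D_b$ contain no heavy pair and satisfy
\begin{equation}\label{eq:sidon}
 a_i+a_j-a_l\notin\A\qquad(i,j,l\text{ distinct}).
\end{equation}
For each of them, put
\[
 H=\{-a_1,\ldots,-a_k\},\qquad
 \B_H=\bigcup_{i<j}\bigl(\A_{b+a_i+a_j}-a_i-a_j\bigr).
\]
Since $a_i,a_j\in\A_{b+a_i+a_j}$, we have $H\subseteq\B_H$. Thus $(H,\B_H)$ is a
system with $\Lambda=k^2\Lambda_0$. Apply Lemma~\ref{lem:cluster} with
$\D=-\D_b$, and sum over $b$. We obtain $\gg x$ integers $n\in(2x,3x]$, each of
which has $X_H(n)\ge2$ and $Y_H(n)=0$ for one of these systems.

For each such $n$, choose $i<j$ with $n+a_i$ and $n+a_j$ prime, and put
$N=n+a_i+a_j\le5x$. Then
\begin{equation}\label{eq:tworeps}
 N=(n+a_i)+a_j=(n+a_j)+a_i.
\end{equation}
Suppose that $N=p+a$ with $a\in\A$ and $p>\sqrt x$. Then $a\in\A_{b+a_i+a_j}$, so
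$h=a-a_i-a_j$ lies in $\B_H$ and $n-h=p$. Since $Y_H(n)=0$, we must have $h=-a_l$
for some $l$. By \eqref{eq:sidon}, $l\in\{i,j\}$. Hence the two representations
in \eqref{eq:tworeps} are the only ones with $p>\sqrt x$.

In particular, $N$ determines $\{a_i,a_j\}$, and therefore $n$. So we have
$\gg x$ distinct integers $N\le5x$. They are odd, because every element of $\A$
is even. At most $O(L\sqrt x)$ of them have a representation with $p\le\sqrt x$,
and all the others satisfy $r_\A(N)=2$. This proves Theorem~\ref{thm:two}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, On limit points of the
sequence of normalized prime gaps, Proc. Lond. Math. Soc. 113 (2016), 515--539.

\bibitem{ChenII} Y.-G. Chen, On integers of the form
$p+2^{k_1^{r_1}}+\cdots+2^{k_t^{r_t}}$, II; results as quoted in \cite{Yan}.

\bibitem{ChenDing} Y.-G. Chen and Y. Ding, On a conjecture of Erd\H{o}s,
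arXiv:2201.10727.

\bibitem{ChenXu} Y.-G. Chen and J.-Z. Xu, On integers of the form
$p+2^{k_1^{r_1}}+\cdots+2^{k_t^{r_t}}$, J. Number Theory 258 (2024), 66--93.

\bibitem{Davenport} H. Davenport, Multiplicative Number Theory, 3rd ed.,
Springer, New York, 2000.

\bibitem{DingLi} Y. Ding and L. Li, On a conjecture on Romanoff type sumsets,
arXiv:2606.06118.

\bibitem{DingZhai} Y. Ding and W. Zhai, A generalization of the Romanoff theorem,
arXiv:2401.15892.

\bibitem{ELP} C. Elsholtz, F. Luca and S. Planitzer, Romanov type problems,
Ramanujan J. 47 (2018), 267--289.

\bibitem{Erdos} P. Erd\H{o}s, On integers of the form $2^k+p$ and some related
problems, Summa Brasil. Math. 2 (1950), 113--123.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, Long gaps
between primes, J. Amer. Math. Soc. 31 (2018), 65--105.

\bibitem{HR} H. Halberstam and H.-E. Richert, Sieve Methods, Academic Press,
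London, 1974.

\bibitem{MaynardSmall} J. Maynard, Small gaps between primes, Ann. of Math. 181
(2015), 383--413.

\bibitem{Maynard} J. Maynard, Dense clusters of primes in subsets, Compos. Math.
152 (2016), 1517--1554.

\bibitem{OpenAI} OpenAI, Positive lower density of large prime gaps, preprint,
2026, \texttt{github.com/openai/math}.

\bibitem{Polymath} D. H. J. Polymath, Variants of the Selberg sieve, and bounded
intervals containing many primes, Res. Math. Sci. 1 (2014), Art.~12.

\bibitem{Radomskii1} A. Radomskii, Large gaps between Romanoff numbers,
arXiv:2609.38408.

\bibitem{Radomskii2} A. Radomskii, Additive complements to the primes and large
gaps between Romanoff numbers, arXiv:2610.14127.

\bibitem{Romanoff} N. P. Romanoff, \"Uber einige S\"atze der additiven
Zahlentheorie, Math. Ann. 109 (1934), 668--678.

\bibitem{Yan} X.-H. Yan, On a conjecture on Romanoff type representations,
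arXiv:2610.13691.

\end{thebibliography}

\end{document}
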